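\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\title{Curvature and Repeated Sorting:\\ A Short Proof of the Bounds for Approximating Submodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iyer, Jegelka and Bilmes showed that a monotone submodular function with curvature $\kappa$ can be approximated everywhere, in polynomial time, within a factor $O\big(\frac{\sqrt n\log n}{1+(\sqrt n\log n-1)(1-\kappa)}\big)$, and that the exponent $1/2$ cannot be lowered. We prove this theorem from first principles, with $2\sqrt n$ in place of $\sqrt n\log n$. The algorithm repeats one step $2n$ times: sort the elements by their current load, and add the marginal gains along this order to the loads. The analysis is a counting argument. It needs no ellipsoid, no convex program and no submodular optimization routine. The lower bound follows from a union bound. We also recover the corresponding $\sqrt n$-type upper bounds for learning and constrained minimization.
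\end{abstract}

\section{Introduction}

Submodular functions describe coverage, diversity and economies of scale, and they are a standard model in machine learning and optimization. Let $V=\{1,\dots,n\}$ and $f:2^V\to\mathbb R$. The \emph{gain} of an element $j\notin S$ is $f(j\mid S)=f(S\cup j)-f(S)$. The function is \emph{submodular} if no gain increases when $S$ grows. If in addition all gains are nonnegative and $f(\emptyset)=0$, then $f$ is a \emph{polymatroid function}.

In the worst case, polynomially many values determine such a function only up to a factor of about $\sqrt n$ \cite{GHIM,SF}. Iyer, Jegelka and Bilmes \cite{IJB} worked out how this factor depends on the \emph{curvature} of $f$, which measures its distance from an additive function. Their upper bound has two steps. The first splits off an additive part of $f$, and it is short. The second approximates what remains by the square root of an additive function. All of the difficulty lies in this second step, for which they invoke the ellipsoidal algorithm of Goemans, Harvey, Iwata and Mirrokni \cite{GHIM}.

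In this paper we replace that algorithm by a single loop. After $2n$ rounds of sorting and adding, every set contains an element whose load is at least the value of the set. This takes one paragraph to prove, and the approximation follows from it in a few lines. Our proof of the theorem, including the algorithm, its running time and the lower bound, relies on no outside result.

\section{Problem statements, definitions and background}

Throughout, $f$ is a polymatroid function on $V$. We identify a vector $w\in\mathbb R^V$ with the \emph{modular} function $w(X)=\sum_{j\in X}w(j)$, and we write $m(X)=\sum_{j\in X}f(j)$. Three problems are studied in \cite{IJB}. The first is our main subject.

\begin{problem}[Approximation \cite{GHIM}]\label{p1}
Using value queries, compute in polynomial time a description of a function $\hat f$ with $\hat f(X)\le f(X)\le\gamma\hat f(X)$ for all $X\subseteq V$. We call $\hat f$ a $\gamma$-approximation.
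\end{problem}

\begin{problem}[PMAC learning \cite{BH}]\label{p2}
From the values of $f$ on i.i.d.\ samples of a distribution $\mathcal D$, compute $\hat f$ such that, with probability at least $1-\delta$, the same two inequalities hold on sets of total $\mathcal D$-measure at least $1-\epsilon$.
\end{problem}

\begin{problem}[Constrained minimization]\label{p3}
Minimize $f$ over a family $\mathcal C$ of feasible sets.
\end{problem}

We know of three earlier routes to Problem~\ref{p1}. Goemans et al.\ \cite{GHIM} approximate the John ellipsoid of the symmetrized polymatroid. They solve a sequence of convex programs and approximately maximize a quadratic function over the polymatroid. The result is an $O(\sqrt n\log n)$-approximation of the form $\sqrt{w(X)}$.

Cohavi and Dobzinski \cite{CD} reach the same factor combinatorially, with only $O(n^{3/2}\log^3n)$ queries. They reduce to singleton values of bounded ratio, enumerate scales of size and value, and call a submodular maximization algorithm repeatedly at each scale. Their output is a maximum of modular functions.

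The closest work is a recent lemma of Duan \cite[Lemma~7]{Duan}. It is stated for a function arising in a cut problem, but its proof is general. Let $u$ maximize $\sum_j\log u(j)$ over $\{u\ge0: u(X)\le f(X)\text{ for all }X\}$, and put $w(j)=f(j)u(j)$. The optimality condition and the Cauchy--Schwarz inequality then show that $\sqrt{w(X)}$ is a $\sqrt n$-approximation. This is a short proof that good weights exist, but for Problem~\ref{p1} one must also solve the convex program. Its optimum is the minimum-norm base, and computing that base exactly is as hard as submodular function minimization \cite{Fuj}. An approximate optimum would do, at the price of a convergence analysis.

Our weights have the same product form as Duan's, and our loop is also known. For matroids it is greedy base packing, as used for spanning trees by Thorup \cite{Thorup}. In general it is the Frank--Wolfe iteration for the minimum-norm base; see Harb, Quanrud and Chekuri \cite{HQC}. What we add is that neither optimality nor convergence is needed. Lemma~\ref{lem:load} obtains a weaker property by counting, and Theorem~\ref{thm:root} shows that this property is enough.

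\subsection{Curvature and the curve-normalized function}

The \emph{curvature} $\kappa_f$ \cite{CC} is the least $\kappa\in[0,1]$ such that $f(j\mid V\setminus j)\ge(1-\kappa)f(j)$ for all $j$. It can be computed with $2n+1$ queries. Fix any $\kappa\in[\kappa_f,1]$. Following \cite{IJB}, define the \emph{curve-normalized} function
\[
g=\frac{f-(1-\kappa)m}{\kappa},\qquad\text{with } g=0\text{ if }\kappa=0 .
\]

\begin{lemma}[\cite{IJB}]\label{lem:curv}
We have $(1-\kappa)m\le f\le m$ and $f=\kappa g+(1-\kappa)m$, and $g$ is a polymatroid function.
\end{lemma}
\begin{proof}
By submodularity, $(1-\kappa)f(j)\le f(j\mid V\setminus j)\le f(j\mid S)\le f(j)$ for $j\notin S$. Adding the elements of a set one at a time gives the first claim, which also settles the case $\kappa=0$. For $\kappa>0$, the gains $g(j\mid S)=\big(f(j\mid S)-(1-\kappa)f(j)\big)/\kappa$ are nonnegative and do not increase with $S$.
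\end{proof}

All bounds will be expressed through
\begin{equation}\label{eq:rho}
\rho_\kappa(\alpha)=\frac{\alpha}{1+(\alpha-1)(1-\kappa)}=\frac{1}{\kappa/\alpha+1-\kappa}.
\end{equation}
The second form shows that $\rho_\kappa(\alpha)\le1/(1-\kappa)$, where $1/0=\infty$. It also shows that $\rho_\kappa$ is nondecreasing in $\alpha$, and strictly increasing if $\kappa>0$.

\subsection{Gain vectors}

The \emph{gain vector} of an ordering $v_1,\dots,v_n$ of $V$ is the nonnegative vector $x$ with $x(v_i)=f(v_i\mid\{v_1,\dots,v_{i-1}\})$. It costs $n$ queries. We need one standard fact about it.

\begin{lemma}[\cite{Edm}]\label{lem:gain}
For all $X\subseteq V$ we have $x(X)\le f(X)$, with equality if $X$ is a prefix of the ordering.
\end{lemma}
\begin{proof}
For $v_i\in X$, submodularity gives $x(v_i)\le f(v_i\mid X\cap\{v_1,\dots,v_{i-1}\})$, with equality if $X$ is a prefix. The right-hand sides sum to $f(X)$.
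\end{proof}

\paragraph{Main results.}
The main theorem of \cite{IJB} is the curvature-dependent solution of Problem~\ref{p1}. It consists of a black-box transformation, an upper bound and a lower bound (Theorem~3.1, Corollary~3.3 and Theorem~3.4 of the arXiv version). Section~\ref{sec:approx} proves all three under the same numbers. The upper bound improves from $O(\rho_\kappa(\sqrt n\log n))$ to $\rho_\kappa(2\sqrt n)$, with an approximation of the same form, and the lower bound $\rho_\kappa(n^{1/2-\epsilon})$ becomes quantitative. Table~\ref{tab} compares the available proofs of the upper bound.

Sections~\ref{sec:learn} and~\ref{sec:min} draw consequences for Problems~\ref{p2} and~\ref{p3}. We do not revisit the further results of \cite{IJB}, such as those on modular upper bounds, product distributions, hardness of learning and particular graph constraints.

\begin{table}[t]
\centering
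\begin{tabular}{|l|c|l|}
\hline
Route & $\alpha$ & What the algorithm needs\\ \hline
Goemans et al.\ \cite{GHIM} & $O(\sqrt n\log n)$ & approximate John ellipsoid\\
Cohavi and Dobzinski \cite{CD} & $O(\sqrt n\log n)$ & scaling and submodular maximization\\
Duan \cite{Duan} & $\sqrt n$ & convex optimization over the polymatroid\\
This paper & $2\sqrt n$ & $2n$ sorts\\ \hline
\end{tabular}
\caption{Four ways to approximate $g$ within a factor $\alpha$. Each gives the factor $\rho_\kappa(\alpha)$ for $f$.}
\label{tab}
\end{table}

\section{Approximating submodular functions everywhere}\label{sec:approx}

We start with the transformation of \cite{IJB}. The idea is theirs, and we only shorten the algebra.

\begin{theorem}\label{thm:transfer}
Let $\kappa\in[\kappa_f,1]$ and $\alpha\ge1$. Let $\hat g$ be any set function, and put $\hat f=\kappa\hat g+(1-\kappa)m$. If $\hat g(X)\le g(X)\le\alpha\hat g(X)$ for a set $X$, then
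\[
\hat f(X)\le f(X)\le\rho_\kappa(\alpha)\hat f(X).
\]
For $\kappa<1$, the last expression is at most $\hat f(X)/(1-\kappa)$.
\end{theorem}
\begin{proof}
Evaluate all functions at $X$. By Lemma~\ref{lem:curv}, $\hat f\le\kappa g+(1-\kappa)m=f$ and
\[
\alpha\hat f\ \ge\ \kappa g+\alpha(1-\kappa)m\ =\ f+(\alpha-1)(1-\kappa)m\ \ge\ \big(1+(\alpha-1)(1-\kappa)\big)f .
\]
In particular $\hat f\ge0$, so the last claim follows from \eqref{eq:rho}.
\end{proof}

It remains to approximate an arbitrary polymatroid function, which we again call $f$. The algorithm keeps a \emph{load} $y(j)$ for each element, initially zero.

\begin{quote}
\textbf{Sort and add.} Repeat $2n$ times: order $V$ by nondecreasing load, breaking ties arbitrarily, and add the gain vector of this ordering to $y$.
\end{quote}

\begin{lemma}\label{lem:load}
The final loads satisfy $f(X)\le\max_{j\in X}y(j)$ for every nonempty $X\subseteq V$.
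\end{lemma}
\begin{proof}
Let $t$ be this maximum, and call an element \emph{light} as long as its load is at most $t$. Loads never decrease. So the elements of $X$ are always light, and each element stops being light at most once. Hence there are at least $n$ rounds in which no element stops being light. In each of these rounds the light elements form a prefix that contains $X$. By Lemma~\ref{lem:gain} and monotonicity, they receive a total load of at least $f(X)$, and they stay light. But each of the $n$ elements can receive at most $t$ in total while staying light. Therefore $nf(X)\le nt$.
\end{proof}

\begin{theorem}\label{thm:root}
The weights $w(j)=f(j)\,y(j)/(2n)$ satisfy
\[
\sqrt{w(X)}\le f(X)\le2\sqrt n\,\sqrt{w(X)}\qquad\text{for all }X\subseteq V .
\]
\end{theorem}
\begin{proof}
Since $y$ is a sum of $2n$ gain vectors, $y(X)\le2nf(X)$. Since $f(j)\le f(X)$ for $j\in X$, we get $w(X)\le f(X)\,y(X)/(2n)\le f(X)^2$.

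For the other inequality, let $X$ be nonempty and let $j\in X$ have the largest load. By submodularity, monotonicity and Lemma~\ref{lem:load},
\[
f(X)^2-f(X\setminus j)^2=f(j\mid X\setminus j)\,\big(f(X)+f(X\setminus j)\big)\le 2f(j)f(X)\le2f(j)y(j)=4n\,w(j).
\]
Induction on $|X|$ gives $f(X)^2\le4n\,w(X)$.
\end{proof}

The upper bound follows by combining the two theorems.

\begin{corollary}\label{cor:main}
Let $\kappa=\kappa_f$, or let $\kappa\le1$ be any given upper bound on $\kappa_f$. With $2n^2+O(n)$ value queries and $O(n^2\log n)$ arithmetic operations and comparisons, one can deterministically compute $w\ge0$ such that $\hat f(X)=\kappa\sqrt{w(X)}+(1-\kappa)\sum_{j\in X}f(j)$ satisfies
\[
\hat f(X)\le f(X)\le\frac{2\sqrt n}{1+(2\sqrt n-1)(1-\kappa)}\,\hat f(X)\qquad\text{for all }X\subseteq V .
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:root} to the polymatroid function $g$, and then Theorem~\ref{thm:transfer} with $\hat g(X)=\sqrt{w(X)}$ and $\alpha=2\sqrt n$. Each gain of $g$ is computed from a gain of $f$ and a singleton value, so each round costs $n$ queries and one sort. Each load is a sum of $2n$ gains, so for rational data all numbers have polynomial length.
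\end{proof}

Since $\rho_\kappa$ is nondecreasing, this contains the bound $O(\rho_\kappa(\sqrt n\log n))$ of \cite{IJB}.

We turn to the lower bound. The hard functions are those of \cite{GHIM,SF}, mixed with $|X|$ as in \cite{IJB}. A direct count takes the place of the Chernoff bound used there. We must assume $\kappa>0$, because $f=m$ when the curvature is zero.

\begin{theorem}\label{thm:lower}
Let $0<\kappa\le1$, let $1\le b<a<n$ be integers, and let $\gamma<\rho_\kappa(a/b)$. For every randomized algorithm that makes at most $q$ queries, there is a polymatroid function of curvature exactly $\kappa$ on which the algorithm returns a $\gamma$-approximation with probability at most
\[
(q+1)\,p,\qquad\text{where }p=\frac{(a^2/n)^b}{b!}.
\]
In particular, for every fixed $\epsilon>0$, no algorithm with polynomially many queries achieves the factor $\rho_\kappa(n^{1/2-\epsilon})$, even if it knows $\kappa$.
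\end{theorem}
\begin{proof}
For a uniformly random set $R\subseteq V$ of size $a$, put
\[
h(X)=\min\{|X|,a\},\qquad h_R(X)=\min\big\{|X\setminus R|+\min\{|X\cap R|,b\},\ a\big\}.
\]
These are polymatroid functions, since that class is closed under sums and under truncation at a positive constant. All their singleton values are $1$, and both have zero gain for $j\in R$ given $V\setminus j$. Hence
\[
f_0(X)=\kappa h(X)+(1-\kappa)|X|\qquad\text{and}\qquad f_R(X)=\kappa h_R(X)+(1-\kappa)|X|
\]
have curvature exactly $\kappa$. Note that $f_R(R)=\kappa b+(1-\kappa)a=a/\rho_\kappa(a/b)$.

Fix a set $X$, and fix $Y\subseteq X$ of size $h(X)\le a$. If $|Y\cap R|\le b$, then $h(X)=h_R(Y)\le h_R(X)\le h(X)$. A given set of size $b$ lies in $R$ with probability at most $(a/n)^b$. Therefore
\[
\Pr[f_R(X)\ne f_0(X)]\le\binom ab\Big(\frac an\Big)^b\le p .
\]

Now fix the random choices of the algorithm and run it on $f_0$. Let $\hat f$ be its output, and let $Z$ minimize $\hat f$ among the sets of size $a$. Neither the queries nor $Z$ depend on $R$. So with probability at least $1-(q+1)p$, the functions $f_R$ and $f_0$ agree on all queries and on $Z$. In that event the algorithm also outputs $\hat f$ on $f_R$, and $f_R(Z)=a$. If $\hat f$ were a $\gamma$-approximation of $f_R$, we would get
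\[
a=f_R(Z)\le\gamma\hat f(Z)\le\gamma\hat f(R)\le\gamma f_R(R)<a .
\]
Averaging over the random choices, the success probability is at most $(q+1)p$ for some $R$.

For the last claim take $a=\lfloor\sqrt n\rfloor$ and $b=\lceil\ln n\rceil$. Then $p\le1/b!=n^{-\omega(1)}$, and $a/b>n^{1/2-\epsilon}$ for large $n$.
\end{proof}

One can also take $b=\lceil\log_3(4q+4)\rceil$ and $a=\lfloor\sqrt{bn}/3\rfloor$. Since $b!\ge(b/e)^b$, this gives $p\le3^{-b}$ and a success probability of at most $1/4$. For polynomial $q$ we then have $a/b=\Omega(\sqrt{n/\log n})$, which is the bound of Svitkina and Fleischer \cite{SF} when $\kappa=1$.

\section{Learning submodular functions}\label{sec:learn}

For Problem~\ref{p2} we use the reduction of Balcan and Harvey \cite{BH} to linear separators, applied to $g$ as in \cite{IJB}. It needs the $\epsilon$-net theorem \cite{BEHW}: for a family of VC dimension $d$ and $\epsilon,\delta\le1/2$, an i.i.d.\ sample of size $O\big((d\log\frac1\epsilon+\log\frac1\delta)/\epsilon\big)$ meets every member of measure at least $\epsilon$, with probability at least $1-\delta$.

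\begin{corollary}\label{cor:learn}
Given $\kappa\in[\kappa_f,1]$ and the singleton values, $f$ can be PMAC-learned in polynomial time within a factor $\rho_\kappa(2\sqrt n)$, from $O\big((n\log\frac1\epsilon+\log\frac1\delta)/\epsilon\big)$ samples.
\end{corollary}
\begin{proof}
Compute $g$ on the samples. By linear programming, find $w\ge0$ with $w(X)\le g(X)^2\le4n\,w(X)$ for every sample $X$. Such a vector exists by Theorem~\ref{thm:root}. Identify each set $X$ with the point $(\mathbf 1_X,g(X)^2)\in\mathbb R^{n+1}$. Each of the two inequalities fails exactly on a homogeneous open halfspace, which contains no sample. These halfspaces have VC dimension $n+1$. So with probability at least $1-\delta$, both have measure less than $\epsilon/2$. On all other sets, Theorem~\ref{thm:transfer} applies with $\hat g(X)=\sqrt{w(X)}$.
\end{proof}

This is the bound $O(\rho_\kappa(\sqrt n))$ of \cite{IJB}, whose explicit form has $\sqrt{n+1}$ in place of $2\sqrt n$. Only the existence of the weights is used here. To recover the constant, replace $4n$ by $n$ and use the existence of a $\sqrt n$-approximation of the form $\sqrt{w(X)}$ \cite{GHIM,Duan}.

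\section{Constrained submodular minimization}\label{sec:min}

For Problem~\ref{p3}, the algorithm EA of \cite{IJB} minimizes a surrogate $\kappa\sqrt{w(X)}+(1-\kappa)m(X)$ by the approximation scheme of Nikolova \cite{Nik}. The weights of Corollary~\ref{cor:main} can be used there without change. If a factor of two is acceptable, the scheme is not needed.

\begin{corollary}
Suppose that nonnegative modular functions can be minimized over $\mathcal C$, and let $X^*$ minimize $f$ over $\mathcal C$. With $O(n^2)$ queries and two modular minimizations one can find $X\in\mathcal C$ such that
\[
f(X)\le\min\Big\{2\sqrt n,\ \frac1{1-\kappa_f}\Big\}f(X^*)\le2\rho_{\kappa_f}(2\sqrt n)\,f(X^*).
\]
\end{corollary}
\begin{proof}
Let $w$ be given by Theorem~\ref{thm:root} for $f$ itself. Let $X_1$ and $X_2$ minimize $w$ and $m$ over $\mathcal C$, and return the one with the smaller value of $f$. We have $f(X_1)\le2\sqrt{n\,w(X_1)}\le2\sqrt{n\,w(X^*)}\le2\sqrt n\,f(X^*)$. If $\kappa_f<1$, then Lemma~\ref{lem:curv} gives $f(X_2)\le m(X_2)\le m(X^*)\le f(X^*)/(1-\kappa_f)$. The second inequality of the corollary follows from \eqref{eq:rho}, because $\kappa/\alpha+1-\kappa\le2\max\{1/\alpha,1-\kappa\}$.
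\end{proof}

For the constraint $|X|\ge a$, the hardness result of \cite{IJB} follows from the proof of Theorem~\ref{thm:lower}, with $Z$ now the feasible set that the algorithm returns on $f_0$. With probability at least $1-(q+1)p$, it returns the same set on $f_R$, and $f_R(Z)=f_0(Z)\ge a=\rho_\kappa(a/b)f_R(R)$, although $R$ is feasible.

\section{Conclusion and Discussion}

The curvature-dependent bounds for approximating a polymatroid function need only gain vectors and counting. The essential point is that $2n$ rounds of sorting already produce loads with $f(X)\le\max_{j\in X}y(j)$. Compared with solving Duan's convex program, this loses a factor of at most two.

No approximation of the form $\sqrt{w(X)}$ can do better than $\sqrt n$: for $f(X)=|X|$, the singletons force $w(V)\le n$. To close the remaining gap of $\sqrt{\log n}$ from above, one would therefore need a different form of approximation. It would also be interesting to know whether an equally short argument attains the factor $O(\sqrt n)$ with the subquadratic number of queries of \cite{CD}.

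\end{document}
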